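\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title{Normality and block entropy in multiplicatively independent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

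\begin{document}
\maketitle

\begin{abstract}
Split the integer bases into two families, keeping multiplicatively dependent bases together. We prove that there are real numbers that are normal to every base in the first family and omit a block of digits in every base of the second, and that these numbers have full Hausdorff dimension. This strengthens a Theorem of Schmidt and solves two problems posed by Becher, Bugeaud, and Lew Deveali. In fact, the block entropies in the second family can be prescribed exactly, provided that their deficits add up to less than $1$. In particular, every pair of entropies that strictly satisfies the inequality conjectured by Furstenberg is attained. The proof adapts the approach of Algom, Rodriguez Hertz, and Wang to pointwise normality, which combines a martingale argument with averaging over scales.
\end{abstract}

\section{Introduction}
\subsection{Background}
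For an integer $b\geq 2$ write $T_b(x)=bx \bmod 1$. A real number $x$ is \textit{normal to base $b$} if its $T_b$-orbit is uniformly distributed in $[0,1]$. Two bases $b,b'$ are \textit{dependent} if $\log b/\log b'\in \Q$, and \textit{independent} otherwise. Dependent bases have the same normal numbers. After the first examples of Cassels \cite{Cassels} and Schmidt \cite{Schmidt60}, Schmidt \cite{Schmidt62} showed that there are no further relations: if the bases are split into families $\cR$ and $\cS$, with dependent bases always in the same family, then uncountably many numbers are normal to every base in $\cR$ and to no base in $\cS$. Pollington \cite{Pollington} proved that these numbers have full Hausdorff dimension.

A much stronger way for $x$ to fail normality is to omit a block of digits altogether. Let $p(n,x,b)$ be the number of distinct blocks of length $n$ in the base $b$ expansion of $x$. The \textit{block entropy} of $x$ in base $b$ is
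$$E(x,b):=\lim_{n\to\infty}\frac{\log p(n,x,b)}{n\log b}\in[0,1].$$
It equals the Hausdorff dimension of the closure of the $T_b$-orbit of $x$ \cite{Furstenberg67}, and it is smaller than $1$ exactly when some block never occurs. Becher, Bugeaud, and Lew Deveali \cite[Problems 1 and 2]{BBL} ask whether Schmidt's Theorem holds in this stronger sense. Here $\cR\cup \cS$ is any partition as above.

\begin{Problem}\label{P1}
Do uncountably many $x$ satisfy $E(x,b)=1$ for all $b\in \cR$ and $E(x,b)<1$ for all $b\in\cS$?
\end{Problem}

\begin{Problem}\label{P2}
Do uncountably many $x$ satisfy $E(x,b)<1$ for all $b\in\cS$, while being normal to every base in $\cR$?
\end{Problem}

The answer is known to be positive when $\cR$ is empty, and when $\cS$ is a single class of dependent bases; see Section \ref{Section app}. The first purpose of this paper is to answer both questions for every partition. The second is to find which values the entropies can take. They are not expected to be arbitrary, since Furstenberg \cite{Furstenberg70} conjectured that
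\begin{equation}\label{Eq Furst}
E(x,b)+E(x,b')\geq 1\quad\text{ for irrational } x \text{ and independent } b,b'.
\end{equation}

Let us explain the difficulty. To destroy normality in base $b$ it is enough to interfere with the digits during rare long periods, so different bases can take turns. To omit a block one has to interfere with bounded gaps forever, and this must be done for all $b\in\cS$ at once. Every long portion of the expansion in a base $r\in\cR$ is then subject to constraints from several other bases, and yet its limiting statistics have to be exactly uniform. Moreover, the resulting set has no evident self-similarity. It also carries no measure whose Fourier transform tends to zero, since it lies in a proper closed $T_b$-invariant set.

Our starting point is the work of Algom, Rodriguez Hertz, and Wang \cite{ARW} on self-conformal measures, which builds on Hochman-Shmerkin \cite{HS} and Hochman \cite{Hochman}. It proves normality in two steps, neither of which needs a rate of Fourier decay. First, a martingale argument replaces the orbit of a typical point by magnified small pieces of the measure. Second, the Fourier coefficients of these pieces are shown to be small on average, because the scale of a piece relative to the scale of the orbit equidistributes. We will construct a measure to which both steps apply.

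\subsection{Prescribing normality and entropy in all bases}
\subsubsection{Main Theorem}\label{Section main}
Let $\cB=\{2,3,5,6,7,10,\dots\}$ be the set of integers $b\geq2$ that are not perfect powers. Every base is a power of a unique member of $\cB$, and distinct members of $\cB$ are independent. Passing from $b$ to $b^k$ changes neither normality \cite{Schmidt60} nor entropy, the latter because
$$p(n,x,b^k)\leq p(kn,x,b)\leq k\cdot p(n+1,x,b^k).$$
So it suffices to consider bases in $\cB$. We write $\dim$ for Hausdorff dimension.

\begin{theorem}\label{Theorem main}
Let $\cB=\cR\cup\cS$ be a partition, and let $h_b\in[0,1]$, $b\in\cS$, satisfy
$$\Delta:=\sum_{b\in\cS}(1-h_b)<1.$$
Let $W$ be the set of $x\in[0,1]$ such that:
\begin{enumerate}
\item $x$ is normal to every base in $\cR$.
\item For every $b\in\cS$ we have $E(x,b)=h_b$, and $x$ is not normal to base $b$.
\end{enumerate}
Then $\dim W\geq 1-\Delta$. If $h_b<1$ for at most two bases $b$, then $\dim W=1-\Delta$.
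\end{theorem}

Here is an outline of the proof. We build $x$ as the limit of a Markov chain. At stage $j$ the current point is randomly rounded to a small neighbourhood of a grid $q_j^{-1}\Z$, where $q_j$ is a bounded multiple of a power of some $b\in\cS$. Each $b\in\cS$ receives a fixed proportion of the stages, and this lowers the entropy in base $b$.

The rounding rule is chosen so that its action on frequencies is again given by a Markov chain. This second chain subtracts multiples of the $q_j$ from a frequency, and each non-zero subtraction reduces the Fourier coefficient by a fixed factor. Thus, a conditional Fourier coefficient at $kr^m$ can be large only if $kr^m$ is very close to a short integer combination of the $q_j$. Averaging over the relative scales of $r^m$ and the $q_j$ shows that this is rare. The outcome is Theorem \ref{Theorem Fourier}, our main technical result. In \cite{ARW} the equidistribution of scales comes from a local limit Theorem for the derivative cocycle; here it comes from a rotation of a torus.

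Theorem \ref{Theorem Fourier} is used twice. Together with the martingale argument it gives part (1). It also allows us to write any given word into the base $b$ expansion without disturbing the constraints in the other bases, which is how the exact values in part (2) are reached.

\subsubsection{Applications and related results}\label{Section app}

\begin{Corollary}\label{Main Corollary}
\leavevmode
\begin{enumerate}
\item Let $\cR\cup\cS$ be a partition of the integers $b\geq2$ in which dependent bases lie in the same part. The set of numbers that are normal to every base in $\cR$ and have entropy less than $1$ in every base in $\cS$ has Hausdorff dimension $1$. In particular, Problems \ref{P1} and \ref{P2} have positive answers.
\item Let $b,b'$ be independent bases, and let $h,h'\in[0,1]$ satisfy $h+h'>1$. Then
$$\dim\{x:\ E(x,b)=h,\ E(x,b')=h'\}=h+h'-1.$$
The dimension is unchanged if $x$ is also required to be normal to every base that is independent of both $b$ and $b'$.
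\end{enumerate}
\end{Corollary}

When $\cR$ is empty, part (1) belongs to the theory of Schmidt games \cite{Schmidt66}. See Akhunzhanov \cite{Akh} for a quantitative version and Broderick et al.\ \cite{BBFKW} for a version on fractals. Games alone cannot produce normality, since the numbers normal to a given base do not form a winning set.

When $\cS$ is the class of a single base $b$, part (1) follows from the Theorem of Hochman-Shmerkin \cite[Theorem 1.10]{HS}: typical points of an ergodic $T_b$-invariant measure of positive entropy are normal to all bases independent of $b$. The closest earlier work to ours is \cite[Theorem 1]{BBL}, which extends \cite{BL} and shows that in this case one can even have $E(x,b)=0$. Hochman had obtained numbers with $p(n,x,b)=n+1$ and entropy $1$ in all independent bases; see \cite[Section 1]{BBL}. All of these results constrain the digits in one class of bases. Theorem \ref{Theorem main} allows any number of classes, finite or infinite.

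Part (2) shows that \eqref{Eq Furst} cannot be improved at any point. If Furstenberg's conjecture is true, then part (2) determines the set of pairs $(E(x,b),E(x,b'))$, $x\notin\Q$, up to the segment $h+h'=1$. The upper bound for the dimension is a consequence of the intersection Theorem of Shmerkin \cite{Shmerkin} and Wu \cite{Wu}, and our contribution is the lower bound. Level sets of the sum $E(x,b)+E(x,b')$ were studied by Chang, Li, and Wu \cite{CLW}.

Two features of the construction have classical precedents. Assigning different ranges of scales to different bases goes back to Schmidt \cite{Schmidt62, Schmidt66}. Measures whose spectrum consists of short combinations of a lacunary sequence, namely Riesz products, were applied to normality by Brown, Moran, and Pearce \cite{BMP}. Our measure may be viewed as a variant of a Riesz product whose factors vanish on large intervals.

\subsection{Some further remarks}
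We do not treat the endpoint $\Delta=1$, so Theorem \ref{Theorem main} does not contain the zero entropy result of \cite{BBL}. Also, when three or more of the $h_b$ are less than $1$, we prove only the lower bound for $\dim W$.

The proof gives slightly more than is stated. Given countably many real numbers $r>1$ with $\log r/\log b\notin\Q$ for all $b\in\cS$, we may require every sequence $(r^mx)_m$ to equidistribute modulo $1$; see Proposition \ref{Prop normal}. We may also require the base $b$ expansion to contain every word of a given subshift of entropy $h_b\log b$; see Section \ref{Section measure}.

\medskip
\noindent\textbf{Organization.} Section \ref{Section pre} introduces the rounding chain and counts the words compatible with it. The conditional Fourier estimate is stated and proved in Section \ref{Section Fourier}. Section \ref{Section construction} constructs the measure. Theorem \ref{Theorem main} is proved in Section \ref{Section proof}, and Corollary \ref{Main Corollary} in Section \ref{Section coro}.

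\section{Preliminaries}\label{Section pre}
We write $e(y)=\exp(2\pi iy)$, $\{y\}$ for the fractional part of $y$, and $\|y\|$ for its distance to $\Z$. Fix data as in Theorem \ref{Theorem main}. If $\cS$ is empty then the Theorem follows from Borel's normal number Theorem, so we assume $\cS\neq\emptyset$.

\subsection{Stages and grids}\label{Section grids}
Fix $\sigma\in(\Delta,1)$. Let $M\geq100$ be an integer so large that
$$\theta:=1-\frac{\log 30}{\log M}\quad\text{ satisfies }\quad \theta\sigma>\Delta.$$
We can then choose numbers $d_b>0$, $b\in\cS$, with
\begin{equation}\label{Eq db}
\sum_{b\in\cS}d_b=\sigma,\qquad 1-\theta d_b<h_b\ \text{ for every } b\in\cS.
\end{equation}
All constants may depend on these choices.

Divide $[0,\sigma)$ into consecutive half-open intervals $I_b$ of length $d_b$, in increasing order of $b\in\cS$. Positive integers $j$ will be called \textit{stages}. Stage $j$ has \textit{type $b$} if $\{j\sqrt2\}\in I_b$, and it is \textit{free} if $\{j\sqrt2\}\geq\sigma$. By equidistribution, any $n$ consecutive stages include $d_bn+o(n)$ stages of type $b$, uniformly in their location. The free stages have density $1-\sigma$. The stages of type larger than $B$ have density $\sum_{b>B}d_b$, which tends to $0$ as $B\to\infty$.

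For $y\geq1$ put
$$U_b(y):=\lceil yb^{-n}\rceil\cdot b^{n},\quad\text{ where } b^n\leq y<b^{n+1}.$$
This is a non-decreasing integer valued function. It satisfies $y\leq U_b(y)\leq2y$ and $U_b(by)=bU_b(y)$. Define $q_j=U_b(M^j)$ if $j$ has type $b$, and $q_j=M^j$ if $j$ is free. Then
\begin{equation}\label{Eq qj}
M^j\leq q_j\leq 2M^j,
\end{equation}
and if $j$ has type $b$ then $q_j=ub^n$ for some integers $n\geq0$ and $1\leq u\leq b$.

\subsection{Random rounding}
Let $\Lambda(y)=\max(1-|y|,0)$, and let
$$\Phi(y):=\int\Lambda(v)e(yv)\,dv=\left(\frac{\sin\pi y}{\pi y}\right)^2.$$
We will use the standard identities
\begin{equation}\label{Eq sums}
\sum_{l\in\Z}\Lambda(y-l)=1,\qquad \sum_{l\in\Z}\Phi(y-l)=1,\qquad y\in\R.
\end{equation}
Let $g(y)=\sum_{a\in\Z}M\Lambda(M(y-a))$. This is an even probability density on $\T=\R/\Z$, supported on $\{\|y\|\leq1/M\}$. Its Fourier coefficients are $\hat g(l)=\Phi(l/M)\in[0,1]$, so
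\begin{equation}\label{Eq kappa}
\kappa:=\sup_{l\neq0}\hat g(l)<1,\qquad \hat g(l)\leq\frac{M^2}{\pi^2l^2}\ \text{ for } l\neq0.
\end{equation}

\begin{Definition}\label{Def chain}
Suppose that some of the non-free stages are declared \textit{active}. Put $g_j=g$ if $j$ is active, and $g_j\equiv1$ otherwise. The corresponding \textit{rounding chain} is the Markov chain $(X_j)$ on $\R$ in which the law of $X_j$, given $X_{j-1}=z$, has density
\begin{equation}\label{Eq kernel}
y\mapsto q_j\,\Lambda(q_j(y-z))\,g_j(q_jy).
\end{equation}
In the \textit{standard chain} every non-free stage is active.
\end{Definition}

The function \eqref{Eq kernel} has integral $1$ by the first identity in \eqref{Eq sums}. Almost surely,
\begin{equation}\label{Eq steps}
|X_j-X_{j-1}|\leq M^{-j}\ \text{ for every } j,\qquad \|q_jX_j\|\leq1/M\ \text{ for every active } j.
\end{equation}
Any sequence satisfying \eqref{Eq steps} has a limit $X$, and by \eqref{Eq qj},
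\begin{equation}\label{Eq limit}
|X-X_j|\leq2M^{-j-1}\ \text{ for every } j,\qquad \|q_jX\|\leq5/M\ \text{ for every active } j.
\end{equation}

Next, we define the \textit{frequency chain}, which runs backwards through the stages. Start from a stage $j_1$ and a number $\xi_{j_1}\in\R$. Given $\xi_j$, choose $l_j\in\Z$ with
$$\mathbf{P}(l_j=l)=\Phi(\xi_j/q_j-l),\quad\text{ and put }\quad\xi_{j-1}=\xi_j-l_jq_j.$$
These probabilities add up to $1$ by \eqref{Eq sums}. We use $\mathbf P,\mathbf E$ for the frequency chain and $\bP,\E$ for the rounding chain.

\begin{Lemma}\label{Lemma duality}
For every rounding chain, all $0\leq j_0<j_1$, and all $z,\xi_{j_1}\in\R$,
$$\Big|\E\big[e(\xi_{j_1}X_{j_1})\mid X_{j_0}=z\big]\Big|\leq\mathbf E\prod_{j=j_0+1}^{j_1}\hat g_j(l_j).$$
Also, $\mathbf P(|\xi_{j-1}|>Tq_j)\leq1/T$ for every $T\geq1$ and $1\leq j\leq j_1$.
\end{Lemma}
\begin{proof}
Insert the absolutely convergent series $g_j(v)=\sum_l\hat g_j(l)e(-lv)$ into \eqref{Eq kernel}. This gives
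$$\E\big[e(\xi X_j)\mid X_{j-1}=z\big]=\sum_{l\in\Z}\hat g_j(l)\,\Phi(\xi/q_j-l)\,e\big((\xi-lq_j)z\big).$$
Iterating, we see that the conditional expectation in the statement equals $\mathbf E\big[e(\xi_{j_0}z)\prod_j\hat g_j(l_j)\big]$. The first assertion follows since $\hat g_j\geq0$. For the second, note that for every $y\in\R$,
\[\sum_{l:\,|y-l|>T}\Phi(y-l)\leq\frac{2}{\pi^2}\left(\frac1{T^2}+\frac1T\right)\leq\frac1T.\qedhere\]
\end{proof}

\subsection{Counting constrained words}
Fix $b\in\cS$. We say that the block of digit positions $(m,m+N]$ is \textit{constrained} for $x$ if
$$\|q_jx\|\leq5/M\quad\text{ for every stage $j$ of type $b$ with } b^m\leq M^j\leq b^{m+N}.$$
A word of length $N$ is \textit{constrained} if, for some $x$ and some $m\geq0$, it occupies a constrained block $(m,m+N]$ in the base $b$ expansion of $x$.

\begin{Lemma}\label{Lemma count}
There are at most $b^{(1-\theta d_b)N+o(N)}$ constrained words of length $N$.
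\end{Lemma}
\begin{proof}
Let $(m,m+N]$ be constrained for $x$, and let $y=\{b^mx\}$. Let $j_0$ be the least integer with $M^{j_0}>b^m$. Put $t=M^{j_0}/b^m\in(1,M]$ and $n=\lfloor N\log b/\log M\rfloor$. Let $A$ be the set of $0\leq i<n$ such that $j_0+i$ has type $b$. Then $|A|=d_bn+o(n)$, uniformly in $m$. For $i\in A$, the number $q_{j_0+i}/b^m$ equals the integer $Q_i:=U_b(tM^i)$. Hence
\begin{equation}\label{Eq Qi}
\|Q_iy\|\leq5/M\quad\text{ for every } i\in A.
\end{equation}

We first count the possible systems \eqref{Eq Qi}. The set $A$ is determined by the position of $\{j_0\sqrt2\}$ relative to $2n$ points of the circle, so it takes $O(n)$ values. Each $U_b(tM^i)$ is a non-decreasing function of $t\in(1,M]$ that takes $O_b(1)$ values. So the vector $(U_b(tM^i))_{i<n}$ takes $O_b(n)$ values. Altogether there are $O_b(n^2)$ systems.

Fix one system, together with a value of $t$ that gives rise to it. We cover its solutions $y\in[0,1)$ by intervals of length $1/(tM^i)$, inductively in $i$. For $i=0$ we need at most $M$ intervals. If $i\notin A$, divide each interval into $M$ equal parts. If $i\in A$, then $tM^i\leq Q_i\leq2tM^i$. Each interval therefore meets at most three components of $\{\|Q_iy\|\leq5/M\}$, and each component has length at most $10/(tM^{i+1})$. So in this case each interval can be replaced by $30$ intervals of the next generation.

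After $n$ steps we have at most $M\cdot30^{|A|}M^{n-|A|}=M^{1+n-\theta|A|}$ intervals, each of length at most $Mb^{-N}$. Each of them meets $O(M)$ intervals of the form $[ab^{-N},(a+1)b^{-N})$. The word is determined by which of the latter contains $y$, and the Lemma follows.
\end{proof}

\section{A conditional Fourier estimate}\label{Section Fourier}
\subsection{Statement of the estimate}
Throughout this Section, $r>1$ is a real number such that
\begin{equation}\label{Eq r}
\log r/\log b\notin\Q\quad\text{ for every } b\in\cS\setminus\{r\}.
\end{equation}
Every $r\in\cB$ has this property. For $m\in\N$ define $J=J_r(m)$ by
$$M^J\leq r^m<M^{J+1}.$$
The function $J_r$ grows linearly and has bounded fibres. So the preimage of a set of upper density $\delta$ has upper density $O_r(\delta)$.

The \textit{$(r,m)$-chain} is the rounding chain in which all non-free stages are active, except for the stages $j>J-3$ of type $r$. We denote its expectations by $\E_{r,m}$. If $r\notin\cS$, then it is just the standard chain.

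\begin{theorem}\label{Theorem Fourier}
Let $k\in\Z\setminus\{0\}$, $H\in\N$, and $\epsilon\in(0,1)$. There exist $D\in\N$ and a set $\cE\subseteq\N$ of upper density at most $\epsilon$ such that, for every $m\notin\cE$, we have $J\geq D$ and
$$\sup_{z\in\R}\Big|\E_{r,m}\big[e(kr^mX_{J+H})\mid X_{J-D}=z\big]\Big|\leq\epsilon+\frac{\mathbf 1_{\cS}(r)}{10k^2}.$$
\end{theorem}

The uniformity in $z$ is essential. It means that we never need to know how the past of the chain is positioned relative to the various grids.

\subsection{Averaging over scales}
The scale of $r^m$ relative to the powers of $b$ is recorded by $\{m\log r/\log b\}$. For several bases $b$ these sequences are not known to be jointly equidistributed in general. The next Lemma requires only that each of them equidistributes separately.

\begin{Lemma}\label{Lemma torus}
Let $b_1,\dots,b_p>1$, let $\alpha_1,\dots,\alpha_p$ be irrational, and let $c_0,\dots,c_p\in\R$ with $c_0\neq0$. Then the upper density of
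$$\Big\{m\in\N:\ \Big|c_0+\sum_{i=1}^pc_i\,b_i^{-\{m\alpha_i\}}\Big|\leq\eta\Big\}$$
tends to $0$ as $\eta\to0$.
\end{Lemma}
\begin{proof}
The case $p=0$ is trivial. Otherwise, put $\alpha=(\alpha_1,\dots,\alpha_p)$, let $G\leq\T^p$ be the closure of $\Z\alpha$, and let $\lambda$ be the Haar probability measure of $G$. The sequence $(m\alpha)$ equidistributes for $\lambda$. Define
$$F(y)=c_0+\sum_{i=1}^pc_ib_i^{-\{y_i\}},\quad y\in G.$$
Since $\alpha_i$ is irrational, each coordinate projection $G\to\T$ is onto. Thus $\lambda\{y_i=0\}=0$, and $F$ is continuous $\lambda$-almost everywhere. It follows that the upper density in question is at most $\lambda\{|F|\leq\eta\}$. So it suffices to prove that $\lambda\{F=0\}=0$.

The identity component of $G$ has finite index, so it too projects onto each coordinate. Hence the Lie algebra of $G$ lies in no coordinate hyperplane, and it contains a vector $v$ with $v_i\neq0$ for all $i$. Fix $y\in G$. The line $\R$ splits into countably many intervals, on each of which
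$$F(y+uv)=c_0+\sum_{i=1}^pc_i'\exp(-uv_i\log b_i)$$
for suitable constants $c_i'$. Exponentials with distinct exponents are linearly independent. Here all the exponents are non-zero and $c_0\neq0$, so this analytic function of $u$ does not vanish identically. Therefore $F(y+uv)=0$ for only countably many $u$. By the invariance of $\lambda$ and Fubini's Theorem,
\[\lambda\{F=0\}=\int_G\int_0^1\mathbf 1_{\{F(y+uv)=0\}}\,du\,d\lambda(y)=0.\qedhere\]
\end{proof}

\begin{Proposition}\label{Prop resonance}
Fix $k\in\Z$, integers $H\geq1$ and $D\geq0$, and numbers $L,\delta>0$. There exist $\eta>0$ and a set of upper density at most $\delta$ such that the following holds for every $m$ outside this set. Let $l_j$, $J-D<j\leq J+H$, be integers such that $|l_j|\leq L$, $l_j=0$ at free stages, and
\begin{equation}\label{Eq nonzero}
kr^m\neq\sum_{j\text{ of type } r}l_jq_j.
\end{equation}
Then $\big|kr^m-\sum_jl_jq_j\big|\geq\eta\,r^m$.
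\end{Proposition}
\begin{proof}
Choose $B$ so large that, for all $m$ outside a set of upper density $\delta/2$, we have $J\geq D$ and no stage in $(J-D,J+H]$ has type larger than $B$. This is possible since such stages have small density.

Consider one of the remaining $m$. For $b\in\cS$ with $b\leq B$ put $\alpha_b=\log r/\log b$, so that $r^m=b^{m\alpha_b}$. If $j\in(J-D,J+H]$ has type $b$, then $q_j=ub^n$, where $1\leq u\leq b$ and $|n-\lfloor m\alpha_b\rfloor|$ is bounded independently of $m$. Grouping the stages by type, we obtain
$$\frac{kr^m-\sum_jl_jq_j}{r^m}=c_0+\sum_{b\in\cS\setminus\{r\},\ b\leq B}c_b\,b^{-\{m\alpha_b\}}.$$
The vector $(c_0,(c_b)_b)$ belongs to a finite set that does not depend on $m$, and $c_0\neq0$ by \eqref{Eq nonzero}. By \eqref{Eq r}, every $\alpha_b$ in this sum is irrational. It remains to apply Lemma \ref{Lemma torus} to each of these finitely many vectors, with $\eta$ so small that the exceptional sets have total upper density at most $\delta/2$.
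\end{proof}

\subsection{Proof of Theorem \ref{Theorem Fourier}}
\subsubsection{Admissible paths}
Run the frequency chain from $\xi_{J+H}=kr^m$. By Lemma \ref{Lemma duality}, we have to bound the expectation of the \textit{weight}
$$w:=\prod_{J-D<j\leq J+H}\hat g_j(l_j)\in[0,1].$$
We call a path $(l_j)$, or an initial segment of one, \textit{admissible} if:
\begin{itemize}
\item $l_j=0$ at every stage that is not active, and
\item $|l_j|\leq|k|(M/2)^{J-j}$ at every active stage of type $r$.
\end{itemize}

\begin{Claim}\label{Claim admissible}
A path that is not admissible has weight at most $\mathbf 1_\cS(r)/(10k^2)$. Every admissible segment satisfies \eqref{Eq nonzero}.
\end{Claim}
\begin{proof}
If the first condition fails, then the weight is $0$. If the second fails, then $r\in\cS$. Since active stages of type $r$ satisfy $j\leq J-3$, some active stage has $|l_j|>|k|(M/2)^3$. By \eqref{Eq kappa}, the weight is at most $64/(\pi^2k^2M^4)\leq1/(10k^2)$.

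For an admissible segment, \eqref{Eq qj} gives
\[\Big|\sum_{j\text{ of type } r}l_jq_j\Big|\leq\sum_{i\geq3}|k|(M/2)^i\cdot2M^{J-i}=\frac{|k|M^J}{2}<|k|r^m.\qedhere\]
\end{proof}

\subsubsection{Choice of parameters}
Fix $s\in\N$ with $\kappa^s\leq\epsilon/2$. We define depths $0=D_0<D_1<\dots<D_s$ inductively. Given $D_i$:
\begin{enumerate}
\item Choose $T_i\geq|k|$ with $(D_i+H)/T_i\leq\epsilon/(4s)$.
\item Apply Proposition \ref{Prop resonance} with depth $D_i$, $L=3MT_i$, and $\delta=\epsilon/s$. Let $\eta_i$ and $\cE_i$ be the resulting constant and exceptional set.
\item Choose $D_{i+1}>D_i$ with $(2M^{1-D_{i+1}}/\eta_i)^2\leq\epsilon/(4s)$.
\end{enumerate}
Put $D=D_s$. Let $\cE$ be the union of $\cE_0,\dots,\cE_{s-1}$ and the finite set of $m$ with $J<D$. Its upper density is at most $\epsilon$.

\subsubsection{Conclusion of the proof}
Fix $m\notin\cE$ and $0\leq i<s$. Let $\Omega_i$ be the event that
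$$|\xi_{j-1}|\leq T_iq_j\quad\text{ for all } J-D_i<j\leq J+H.$$
By Lemma \ref{Lemma duality}, it fails with probability at most $\epsilon/(4s)$. On $\Omega_i$ we have $|\xi_j|\leq2MT_iq_j$ for every $j$ in this range. For $j<J+H$ this follows from $q_{j+1}\leq2Mq_j$, and for $j=J+H$ it follows from $|k|r^m\leq T_iM^{J+1}$. Therefore
$$|l_j|=|\xi_j-\xi_{j-1}|/q_j\leq3MT_i.$$

Suppose that $\Omega_i$ holds and that the segment $(l_j)_{j>J-D_i}$ is admissible. By Claim \ref{Claim admissible} and Proposition \ref{Prop resonance},
$$|\xi_{J-D_i}|\geq\eta_ir^m\geq\eta_iM^J.$$
Conditionally on any such segment, the probability that $l_j=0$ for all $J-D_{i+1}<j\leq J-D_i$ equals
$$\prod_{J-D_{i+1}<j\leq J-D_i}\Phi\left(\frac{\xi_{J-D_i}}{q_j}\right)\leq\left(\frac{q_{J-D_{i+1}+1}}{\eta_iM^J}\right)^2\leq\frac{\epsilon}{4s}.$$

Now sum over $i$. Outside an event of probability at most $\epsilon/2$, every admissible path has a non-zero $l_j$ in each of the $s$ disjoint ranges $(J-D_{i+1},J-D_i]$. By \eqref{Eq kappa}, such a path has weight at most $\kappa^s\leq\epsilon/2$. The remaining paths are covered by Claim \ref{Claim admissible}. Thus
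$$\mathbf E\,w\leq\frac\epsilon2+\frac\epsilon2+\frac{\mathbf 1_\cS(r)}{10k^2},$$
and Theorem \ref{Theorem Fourier} is proved. \hfill$\Box$

\section{Construction of the measure}\label{Section construction}
By Lemma \ref{Lemma count} and \eqref{Eq db}, the limit of the standard chain has entropy less than $h_b$ in each base $b\in\cS$. To raise the entropy to exactly $h_b$, we insert additional words at very sparse locations.

\subsection{Inserting a word}
Let $b\in\cS$, and let $w$ be a non-empty word over $\{0,\dots,b-1\}$. Let $I_w\subseteq\T$ be the open arc of length $b^{-|w|}$ that corresponds to $w$, and let $I_w'$ be the concentric open arc of half that length. Define $H=H(b,w)\in\N$ by
\begin{equation}\label{Eq H}
8b^{|w|}\leq M^H<8Mb^{|w|}.
\end{equation}

\begin{Proposition}\label{Prop insert}
There exist $D=D(b,w)\in\N$ and infinitely many $m$ such that, with $J=J_b(m)$, the $(b,m)$-chain satisfies
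$$\bP\big(b^mX_{J+H}\in I_w'\bmod1\mid X_{J-D}=z\big)>0\quad\text{ for every } z\in\R.$$
\end{Proposition}
\begin{proof}
Let $\varphi\geq0$ be a smooth function on $\T$, supported in $I_w'$, with $\int\varphi=1$. Then $|\hat\varphi(k)|\leq1$ for all $k$. Choose $K\geq1$ with $\sum_{|k|>K}|\hat\varphi(k)|\leq1/6$.

Apply Theorem \ref{Theorem Fourier} with $r=b$ and $\epsilon=1/(12K)$ to each $0<|k|\leq K$. Let $D\geq3$ be at least as large as all the resulting depths. The estimates are uniform in $z$, so by the Markov property they remain valid for this $D$ once $J\geq D$. The exceptional sets have total upper density at most $1/6$. For every large $m$ outside them and every $z$,
\[\E_{b,m}\big[\varphi(b^mX_{J+H})\mid X_{J-D}=z\big]\geq1-\frac16-2K\epsilon-\sum_{k\neq0}\frac1{10k^2}>\frac13.\qedhere\]
\end{proof}

The depth $D$ may be much larger than $|w|$. This is harmless, because the stages of type $b$ up to $J-3$ remain active.

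\subsection{Definition of the measure}\label{Section measure}
For each $b\in\cS$ fix a subshift $Y_b\subseteq\{0,\dots,b-1\}^\N$ of topological entropy $h_b\log b$. Since $h_b>0$, we may take the $\beta$-shift with $\beta=b^{h_b}$. Let $(b_i,w_i)_{i\geq1}$ list all pairs in which $b_i\in\cS$ and $w_i$ is a non-empty word of $Y_{b_i}$. Write $H_i=H(b_i,w_i)$ and $D_i=D(b_i,w_i)$; these $D_i$ are unrelated to the depths used in Section \ref{Section Fourier}.

Inductively choose $m_i$ as in Proposition \ref{Prop insert}, so large that $J_i:=J_{b_i}(m_i)$ satisfies
$$J_i-D_i\geq i\cdot(J_{i-1}+H_{i-1}+D_i+H_i),\qquad\text{ where } J_0=H_0=0.$$
We call $\Gamma_i:=(J_i-D_i,J_i+H_i]$ the $i$-th \textit{insertion period}. The insertion periods are disjoint, the gaps between them tend to infinity, and their union has density zero.

We now define a process $(X_j)_{j\geq0}$ with $X_0=1/2$. Let $\cF_j$ be the $\sigma$-algebra generated by $X_0,\dots,X_j$.
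\begin{itemize}
\item If $j$ lies in no insertion period, then given $\cF_{j-1}$, the point $X_j$ is drawn according to the standard chain.
\item Given $\cF_{J_i-D_i}$, the vector $(X_j)_{j\in\Gamma_i}$ is drawn according to the $(b_i,m_i)$-chain started at $X_{J_i-D_i}$, conditioned on the event $b_i^{m_i}X_{J_i+H_i}\in I_{w_i}'\bmod1$.
\end{itemize}
The conditioning is well defined by Proposition \ref{Prop insert}, and it preserves the almost sure bounds \eqref{Eq steps}. So $X=\lim X_j\in(0,1)$ exists and satisfies \eqref{Eq limit}. Here a non-free stage $j$ is active unless, for some $i$, it has type $b_i$ and lies in $(J_i-3,J_i+H_i]$. Let $\nu$ be the law of $X$.

\begin{Lemma}\label{Lemma digits}
For every $b\in\cS$ there is a constant $C_b$ such that, almost surely, the base $b$ expansion of $X$ has the following properties.
\begin{enumerate}
\item For every $i$ with $b_i=b$, the word $w_i$ occupies the block $V_i:=(m_i,m_i+|w_i|]$.
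\item Every block at distance at least $C_b$ from all of these $V_i$ is constrained for $X$.
\end{enumerate}
Moreover, the union of these $V_i$ has density zero, and the gaps between them tend to infinity.
\end{Lemma}
\begin{proof}
Let $b_i=b$. By \eqref{Eq limit} and \eqref{Eq H},
$$b^{m_i}|X-X_{J_i+H_i}|\leq2M^{-H_i}\leq b^{-|w_i|}/4.$$
Hence $b^{m_i}X\in I_{w_i}\bmod1$, which is part (1).

If a stage $j$ of type $b$ is not active, then $J_i-3<j\leq J_i+H_i$ for some $i$ with $b_i=b$. So
$$M^{-3}b^{m_i}\leq M^j\leq8Mb^{m_i+|w_i|}.$$
Part (2) now follows from \eqref{Eq limit}, for $C_b$ large in terms of $M$ and $b$.

Finally, by \eqref{Eq H}, rescaling $V_i$ by the factor $\log b/\log M$ places it inside $[J_i,J_i+H_i+1]$. So the last assertion follows from the corresponding properties of the insertion periods.
\end{proof}

\section{Proof of Theorem \ref{Theorem main}}\label{Section proof}
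\subsection{The martingale argument}
The following Proposition, together with Weyl's criterion, shows that $\nu$-almost every $x$ satisfies part (1) of the Theorem. The argument is the one of \cite{HS,Hochman}, used as in \cite[Section 5.2]{ARW}. We include it in the elementary form that we need.

\begin{Proposition}\label{Prop normal}
Let $r>1$ satisfy \eqref{Eq r}, with $r\notin\cS$. For every integer $k\neq0$, almost surely
$$\lim_{N\to\infty}\frac1N\sum_{m=1}^Ne(kr^mX)=0.$$
\end{Proposition}
\begin{proof}
Fix $\epsilon\in(0,1)$, and choose $H\in\N$ with $4\pi|k|M^{-H}\leq\epsilon$. Write $J(m)=J_r(m)$ and
$$Z_m=e(kr^mX_{J(m)+H}).$$
By \eqref{Eq limit}, we have $|e(kr^mX)-Z_m|\leq\epsilon$. Let $D$ and $\cE$ be given by Theorem \ref{Theorem Fourier}. Omitting finitely many $m$, we may assume that $J(m)\geq D$. Put
$$Z_m'=\E\big[Z_m\mid\cF_{J(m)-D}\big].$$

The difference $Z_m-Z_m'$ is bounded by $2$, is $\cF_{J(m)+H}$-measurable, and has conditional mean zero given $\cF_{J(m)-D}$. So the differences with indices $m<m'$ are orthogonal as soon as $J(m')-D\geq J(m)+H$. This holds whenever $m'-m$ exceeds a fixed constant. Thus
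$$\E\Big|\sum_{m\leq N}(Z_m-Z_m')\Big|^2=O(N).$$
Apply Chebyshev's inequality and the Borel-Cantelli Lemma along the squares, and use boundedness to pass to all $N$. This gives $\frac1N\sum_{m\leq N}(Z_m-Z_m')\to0$ almost surely.

For all $m$ outside a set of density zero, the range $(J(m)-D,J(m)+H]$ meets no insertion period. The process then follows the standard chain throughout this range. Since $r\notin\cS$, that is the $(r,m)$-chain. If in addition $m\notin\cE$, then $|Z_m'|\leq\epsilon$ by Theorem \ref{Theorem Fourier}. The other $m$ have upper density at most $\epsilon$, and $|Z_m'|\leq1$ for them. We conclude that almost surely
$$\limsup_{N\to\infty}\Big|\frac1N\sum_{m=1}^Ne(kr^mX)\Big|\leq3\epsilon.$$
Letting $\epsilon\to0$ along a sequence completes the proof.
\end{proof}

\subsection{The entropy in the bases of $\cS$}
We now show that $\nu$-almost every $x$ satisfies part (2). Fix $b\in\cS$, and let $x$ have the properties listed in Lemma \ref{Lemma digits}. Every word of $Y_b$ occurs in $x$, so $E(x,b)\geq h_b$.

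For the reverse inequality, fix $\epsilon>0$. By Lemma \ref{Lemma count} and \eqref{Eq db}, there is $C\geq1$ such that, for every $n$, at most $Cb^{(h_b+\epsilon)n}$ words of length $n$ are constrained or belong to $Y_b$. After enlarging $C$, this bound also covers all words of length at most $2C_b+2$.

The gaps between the blocks $V_i$ tend to infinity. So any block of $N$ positions comes within distance $C_b$ of only $o(N)$ of them, uniformly in its location. By Lemma \ref{Lemma digits}, the word in such a block splits into $o(N)$ pieces, each of which is constrained, or belongs to $Y_b$, or has length at most $2C_b+2$. There are $\exp(o(N))$ ways to choose the cutting points. Therefore
$$p(N,x,b)\leq\exp(o(N))\cdot C^{o(N)}\cdot b^{(h_b+\epsilon)N}.$$
As $\epsilon$ is arbitrary, $E(x,b)=h_b$.

Finally, since $\theta d_b>0$, Lemma \ref{Lemma count} shows that some word $v$ is not constrained. It can occur in $x$ only within a bounded distance of the blocks $V_i$, and so it has frequency zero. Thus $x$ is not normal to base $b$, even when $h_b=1$.

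Since there are countably many bases, we have proved that $\nu(W)=1$.

\subsection{The lower bound for the dimension}
Let $f(n)$ be the number of free stages $j<n$ that lie in no insertion period. Then $f(n)=(1-\sigma)n+o(n)$.

Fix $y\in\R$. If $|X-y|\leq M^{-n}$, then by \eqref{Eq limit} we have $|X_j-y|\leq3M^{-j-1}$ for every $j<n$. At each of the $f(n)$ stages above, the conditional density of $X_j$ given $\cF_{j-1}$ is at most $q_j=M^j$. So this inequality holds with conditional probability at most $6/M$. Consequently,
$$\nu\big([y-M^{-n},y+M^{-n}]\big)\leq(6/M)^{f(n)}.$$
By the mass distribution principle,
$$\dim W\geq(1-\sigma)\left(1-\frac{\log6}{\log M}\right).$$
The set $W$ does not depend on $\sigma$ or $M$. Letting $M\to\infty$ and then $\sigma\to\Delta$, we obtain $\dim W\geq1-\Delta$.

\subsection{The upper bound for the dimension}
We require the solution of Furstenberg's intersection conjecture, in the following form.

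\begin{theorem}[Shmerkin \cite{Shmerkin}, Wu \cite{Wu}]\label{Theorem SW}
Let $b,b'\geq2$ be independent integers. If $A,A'\subseteq\T$ are closed and invariant under $T_b$ and $T_{b'}$ respectively, then
$$\dim(A\cap A')\leq\max(0,\dim A+\dim A'-1).$$
\end{theorem}

\begin{Lemma}\label{Lemma upper}
If $b,b'$ are independent and $h+h'>1$, then
$$\dim\{x:\ E(x,b)\leq h,\ E(x,b')\leq h'\}\leq h+h'-1.$$
\end{Lemma}
\begin{proof}
Fix $\epsilon>0$. If $E(x,b)\leq h$, then for some $N$ the blocks of length $N$ in the expansion of $x$ form a list of at most $b^{(h+\epsilon)N}$ words. The points that have an expansion using only blocks from this list form a closed $T_b$-invariant set. This set contains $x$ and has dimension at most $h+\epsilon$. There are only countably many such lists, and the same applies to $b'$. So the set in the statement is covered by countably many intersections as in Theorem \ref{Theorem SW}, each of dimension at most $h+h'-1+2\epsilon$.
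\end{proof}

Suppose that $h_b<1$ for at most two bases. Choose distinct $b,b'\in\cB$ that include these bases, and set $h_b=1$ for $b\in\cR$. Then $h_b+h_{b'}-1=1-\Delta>0$, so Lemma \ref{Lemma upper} gives $\dim W\leq1-\Delta$. This completes the proof of Theorem \ref{Theorem main}. \hfill$\Box$

\section{Proof of Corollary \ref{Main Corollary}}\label{Section coro}
As noted in Section \ref{Section main}, we may replace every base by the member of $\cB$ of which it is a power.

For part (1), fix $\epsilon\in(0,1)$ and apply Theorem \ref{Theorem main} with $h_b=1-\epsilon2^{-b}$ for $b\in\cS$. Then $\Delta\leq\epsilon$, so the set in question has dimension at least $1-\epsilon$. Letting $\epsilon\to0$ shows that its dimension is $1$. In particular it is uncountable, which answers Problem \ref{P2}. A number that is normal to a base has entropy $1$ in that base, so Problem \ref{P1} is answered as well.

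For part (2), apply Theorem \ref{Theorem main} with $\cS=\{b,b'\}$, $h_b=h$, and $h_{b'}=h'$. This gives the lower bound $h+h'-1$, including the normality requirement. The matching upper bound is Lemma \ref{Lemma upper}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Akh} R.~K. Akhunzhanov, \emph{On nonnormal numbers}, Mat. Zametki 72 (2002), 150--152.

\bibitem{ARW} A.~Algom, F.~Rodriguez Hertz, and Z.~Wang, \emph{Pointwise normality and Fourier decay for self-conformal measures}, Adv. Math. 393 (2021), 108096.

\bibitem{BBL} V.~Becher, Y.~Bugeaud, and S.~Lew Deveali, \emph{Normal numbers to multiplicatively independent bases in Cantor sets of Hausdorff dimension zero}, arXiv:2612.09007 (2026).

\bibitem{BL} V.~Becher and S.~Lew Deveali, \emph{Normal numbers in sparse Cantor sets}, arXiv:2607.06773 (2026).

\bibitem{BBFKW} R.~Broderick, Y.~Bugeaud, L.~Fishman, D.~Kleinbock, and B.~Weiss, \emph{Schmidt's game, fractals, and numbers normal to no base}, Math. Res. Lett. 17 (2010), 307--321.

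\bibitem{BMP} G.~Brown, W.~Moran, and C.~E.~M. Pearce, \emph{Riesz products and normal numbers}, J. London Math. Soc. (2) 32 (1985), 12--18.

\bibitem{Cassels} J.~W.~S. Cassels, \emph{On a problem of Steinhaus about normal numbers}, Colloq. Math. 7 (1959), 95--101.

\bibitem{CLW} Y.~Chang, B.~Li, and M.~Wu, \emph{On orbit complexity of dynamical systems: intermediate value property and level set related to a Furstenberg problem}, preprint.

\bibitem{Furstenberg67} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem{Furstenberg70} H.~Furstenberg, \emph{Intersections of Cantor sets and transversality of semigroups}, in Problems in Analysis, Princeton Univ. Press, 1970, 41--59.

\bibitem{Hochman} M.~Hochman, \emph{A short proof of Host's equidistribution theorem}, Israel J. Math. 251 (2022), 527--539.

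\bibitem{HS} M.~Hochman and P.~Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. 202 (2015), 427--479.

\bibitem{Pollington} A.~D. Pollington, \emph{The Hausdorff dimension of a set of normal numbers}, Pacific J. Math. 95 (1981), 193--204.

\bibitem{Schmidt60} W.~M. Schmidt, \emph{On normal numbers}, Pacific J. Math. 10 (1960), 661--672.

\bibitem{Schmidt62} W.~M. Schmidt, \emph{\"Uber die Normalit\"at von Zahlen zu verschiedenen Basen}, Acta Arith. 7 (1962), 299--309.

\bibitem{Schmidt66} W.~M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem{Shmerkin} P.~Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) 189 (2019), 319--391.

\bibitem{Wu} M.~Wu, \emph{A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. (2) 189 (2019), 707--751.

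\end{thebibliography}

\end{document}
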